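\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\dd}{\mathfrak{d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Toeplitz--Composition Algebras]{The Essential Norm in Toeplitz--Composition Algebras on $A^p_\alpha(\mathbb{B}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mitkovski, Su\'arez and Wick identified the compact operators on $A^p_\alpha(\B_n)$ with the elements of the Toeplitz algebra whose Berezin transform tends to zero at the boundary. We extend this to algebras obtained by adjoining composition operators. For a group of automorphisms, the extension holds for all $1<p<\infty$ and $\alpha>-1$ if and only if the closure of the group has a solvable identity component. On the disc one may adjoin any single composition operator together with its adjoint, but in general not two.
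\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Write $\B_n$ for the open unit ball of $\C^n$ and $\Sp$ for its boundary. Given $\alpha>-1$, put
$$
\nu:=n+1+\alpha,\qquad h(z):=1-\abs{z}^2,
$$
and let $dv_\alpha$ be the probability measure on $\B_n$ proportional to $h^\alpha\,dv$. Let $1<p<\infty$ have conjugate exponent $q$. The Bergman space $A^p_\alpha$ consists of the holomorphic functions in $L^p_\alpha:=L^p(v_\alpha)$. Pairings and adjoints are taken with respect to $v_\alpha$. The reproducing kernels and their normalizations are
$$
K_z(w):=(1-\ip{w}{z})^{-\nu},\qquad k_z^{(p)}:=h(z)^{\nu/q}K_z,
$$
so that $\|k_z^{(p)}\|_{A^p_\alpha}\approx1$. The Bergman projection is $Pf(z):=\ip{f}{K_z}$. If $M_a$ is multiplication by $a\in L^\infty$, then $T_a:=PM_a$ is the Toeplitz operator with symbol $a$. The closed algebra that these operators generate on $A^p_\alpha$ is the Toeplitz algebra $\TT_{p,\alpha}$. We use the Berezin transform in both two variables and one:
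$$
B(S)(z,w):=\ip{Sk_z^{(p)}}{k_w^{(q)}},\qquad B(S)(z):=B(S)(z,z).
$$

We first recall what is known. Axler and Zheng \cite{AZ} proved that a finite sum of finite products of Toeplitz operators on $A^2_0$ of the disc is compact when its Berezin transform tends to zero at the boundary. The passage to the norm closure is due to Su\'arez \cite{Sua} for $\alpha=0$, and to Mitkovski, Su\'arez and Wick \cite{MSW} for all $\alpha>-1$:
\begin{equation}\label{MSW}
S\text{ is compact on }A^p_\alpha\quad\Longleftrightarrow\quad S\in\TT_{p,\alpha}\ \text{ and }\ \lim_{\abs z\to1}B(S)(z)=0.
\end{equation}
Membership in $\TT_{p,\alpha}$ was later replaced by localization conditions, see Mitkovski and Wick \cite{MW}, Isralowitz, Mitkovski and Wick \cite{IMW}, and Hagger \cite{H}. Xia \cite{X} showed that on $A^2_0$ the closure of the weakly localized operators is again the Toeplitz algebra. Recent versions for other weights and domains appear in \cite{DHWW,LLS}, and Looi \cite{Lo} showed that the test fails for bounded Toeplitz operators with $L^1$ symbols.

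These positive results concern operators that are nearly local in the Bergman metric. The basic non-local operators are the composition operators $C_\psi f:=f\circ\psi$, where $\psi$ is a holomorphic self-map of $\B_n$. They have a kernel test of their own, due to MacCluer and Shapiro \cite{MS} on the disc and to Zhu \cite{Zhu2} on the ball. Their linear combinations were studied by Kriete and Moorhouse \cite{KM}. On the Hardy space, algebras generated by linear fractional composition operators and Toeplitz operators with continuous symbols were described in \cite{J,KMM}.

Our aim is to determine when \eqref{MSW} survives the addition of composition operators to the full Toeplitz algebra. Let $\Psi$ be a family of holomorphic self-maps of $\B_n$. We always assume that their composition operators are bounded on $A^p_\alpha$. This is automatic for automorphisms and for $n=1$. Let $\TT_{p,\alpha}(\Psi)$ be the closed algebra generated by
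$$
T_a\quad(a\in L^\infty),\qquad C_\psi,\ C_\psi^*\quad(\psi\in\Psi),
$$
where $C_\psi^*$ is the adjoint of $C_\psi$ acting on $A^q_\alpha$. Write $M_E$ for multiplication by the indicator function $1_E$, and $D(z,r)$ for the closed hyperbolic disc of radius $r$ about $z$. We measure the local size of $S$ at the boundary by
$$
\dd_S:=\sup_{N\ge1}\ \varlimsup_{\abs{z_1},\dots,\abs{z_N}\to1}\norm{M_ESPM_E}_{\mathcal L(L^p_\alpha)},\qquad E=\bigcup_{i=1}^ND(z_i,1).
$$
The counterpart of the essential norm estimates of \cite{MSW} is then the statement that
\begin{equation}\label{Formula}
\norm S_e\approx\dd_S\qquad\text{for all }S\in\TT_{p,\alpha}(\Psi),
\end{equation}
with constants independent of $S$. Our main theorem treats groups of automorphisms.

\begin{thm}\label{Main}
For a subgroup $\Gamma$ of the Lie group $G:=\operatorname{Aut}(\B_n)$, the following are equivalent:
\begin{itemize}
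\item[(1)] the identity component of the closure of $\Gamma$ is solvable;
\item[(2)] for all $1<p<\infty$ and $\alpha>-1$, a bounded operator $S$ on $A^p_\alpha$ is compact if and only if
$$
S\in\TT_{p,\alpha}(\Gamma)\quad\text{and}\quad\lim_{\abs z\to1}B(C_gS)(z)=0\ \text{ for every }g\in\Gamma;
$$
\item[(3)] for some $\alpha>-1$, every $S\in\TT_{2,\alpha}(\Gamma)$ with $\|Sk_z^{(2)}\|\to0$ as $\abs z\to1$ is compact;
\item[(4)] \eqref{Formula} holds with $\Psi=\Gamma$ for some, or equivalently for all, $p$ and $\alpha$.
\end{itemize}
\end{thm}

For the trivial group, (2) is \eqref{MSW}. Condition (1) holds for every discrete group and every solvable group. On the disc it says exactly that $\Gamma$ is not dense, because proper closed connected subgroups of $\operatorname{Aut}(\B_1)$ have dimension at most two.

The factors $C_g$ in (2) cannot be omitted. Let $g\neq\mathrm{id}$, and let $a$ be the indicator of a small neighborhood of a boundary point moved by $g$. Then $T_aC_g$ is not compact, although $B(T_aC_g)(z)\to0$. In particular, $\TT_{p,\alpha}(\Gamma)$ is strictly larger than $\TT_{p,\alpha}$ for every non-trivial $\Gamma$.

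To treat other maps we need two definitions. We say that the \emph{Berezin criterion} holds for $\Psi$ on $A^p_\alpha$ if the compact operators are exactly those $S\in\TT_{p,\alpha}(\Psi)$ for which $B(S)(z,w)\to0$ as $\abs z,\abs w\to1$. For groups this is the test in (2), see Proposition \ref{Graphs}. Next, set
$$
\Omega_R(\psi):=\{z\in\B_n:h(\psi(z))\le e^Rh(z)\},
$$
and call $\psi$ \emph{tight} if $\|M_{\B_n\setminus\Omega_R(\psi)}C_\psi\|_{A^p_\alpha\to L^p_\alpha}\to0$ as $R\to\infty$. All automorphisms and all self-maps of the disc are tight, see Lemma \ref{Count}.

\begin{thm}\label{Maps}
Let $1<p<\infty$ and $\alpha>-1$.
\begin{itemize}
\item[(a)] The Berezin criterion holds for a single map $\psi$ if and only if $\psi$ is tight, and in that case \eqref{Formula} holds. In particular, both hold for every holomorphic self-map of the disc.
\item[(b)] Let $n=1$. Suppose that each member of $\Psi$ is holomorphic near the closed disc, and that none is a Blaschke product of degree two or more. If the automorphisms in $\Psi$ do not generate a dense subgroup of $G$, then the Berezin criterion and \eqref{Formula} hold. If they do, then \eqref{Formula} fails, and for $p=2$ the criterion fails as well.
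\end{itemize}
\end{thm}

Part (b) covers every family of linear fractional self-maps of the disc. One might hope to adjoin all composition operators at once. The next result rules this out for every $p$, with an explicit operator. Let $\sigma$ be normalized surface measure on $\Sp$. By Ryll and Wojtaszczyk \cite{RyW}, there are homogeneous polynomials $W_j$ of degree $2^j$ such that
\begin{equation}\label{RW}
\abs{W_j}\le1\ \text{ on }\B_n,\qquad\norm{W_j}_{L^2(\sigma)}\ge c(n)>0.
\end{equation}

\begin{thm}\label{Lacunary}
Suppose that $\Gamma$ contains a dense subgroup of $G$ whose adjoint representation has algebraic entries in some basis. Then for all $1<p<\infty$ and $\alpha>-1$ the infinite rank projection
$$
Qf:=\sum_{j\ge1}\frac{\ip f{W_j}}{\ip{W_j}{W_j}}\,W_j
$$
belongs to $\TT_{p,\alpha}(\Gamma)$, although $\|Qk_z^{(p)}\|_{A^p_\alpha}\lesssim h(z)^{n/q}$.
\end{thm}

This applies to $\Gamma=G$, since the matrices in $SU(n,1)$ with entries in $\mathbb Q(i)$ are dense. On the disc, $Q$ is the lacunary projection that Axler and Zheng \cite{AZ} used to show that some hypothesis on $S$ is needed.

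For arbitrary families, Theorem \ref{General} gives a necessary and sufficient condition for the criterion on $A^2_\alpha$. Two points are left open. We do not decide which families of Blaschke products satisfy that condition. Also, when $p\ne2$ and $\Gamma$ violates (1), we disprove \eqref{Formula} in all cases, but we disprove the compactness criterion only for the groups in Theorem \ref{Lacunary}.

Several ideas come from coarse geometry and ergodic theory. Our partitions of unity are a form of Yu's property A, and their construction for groups is modeled on Roe's work on warped cones \cite{Roe}. Condition (1) is the condition for amenability of translation actions found by Carri\`ere and Ghys \cite{CG} and Zimmer \cite{Zi}. The use of free generators near the identity comes from \cite{CG,BG}. Theorem \ref{Lacunary} adapts the ghost projections of Dru\c tu and Nowak \cite{DN}.

Section \ref{Prelim} collects the basic estimates and defines amenable families of maps. In Section \ref{Approx} we prove \eqref{Formula} for such families, and in Section \ref{Families} we verify amenability in three cases. Section \ref{Char} contains the counterexamples and the proofs of the main theorems.

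The notation $X\lesssim Y$ means $X\le CY$ for a constant independent of the quantities being varied, and $X\approx Y$ means that $X\lesssim Y\lesssim X$.

\section{Preliminaries}\label{Prelim}

Let $\varphi_z$ be the involution of $\B_n$ exchanging $0$ and $z$, and let $\beta(z,w):=\tanh^{-1}\abs{\varphi_z(w)}$. The metric $\beta$ and the measure $d\tau:=h^{-\nu}dv_\alpha$ are $G$-invariant, and
\begin{equation}\label{Metric}
\cosh\beta(z,w)=\frac{\abs{1-\ip zw}}{\sqrt{h(z)h(w)}},\qquad
\abs{\log\frac{h(z)}{h(w)}}\le2\abs{\beta(0,z)-\beta(0,w)}.
\end{equation}
For fixed $r$ we have $v_\alpha(D(z,r))\approx h(z)^\nu$, and $\abs{K_u}\approx\abs{K_z}$ when $u\in D(z,r)$. A holomorphic self-map $\psi$ does not increase $\beta$, and hence $h\lesssim h\circ\psi$. See \cite{Zhu} for background.

\begin{lm}\label{Tail}
For $R\in\R$, the operator
$$
P_R^+f(z):=\int_{\beta(z,w)>R}\abs{K_w(z)}f(w)\,dv_\alpha(w)
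$$
is bounded on $L^p_\alpha$, and $\|P_R^+\|\to0$ as $R\to\infty$. Also, $\|1_{\B_n\setminus D(z,R)}k_z^{(p)}\|_{L^p_\alpha}\to0$ uniformly in $z$.
\end{lm}

\begin{proof}
By \cite[Theorem 2.10]{Zhu}, the kernel $h(z)^ah(w)^b\abs{1-\ip zw}^{-(n+1+a+b)}$, integrated against $dv(w)$, is bounded on $L^p_\alpha$ if $-pa<\alpha+1<p(b+1)$. Taking $a=-\delta$ and $b=\alpha-\delta$ with $\delta>0$ small shows that $\abs{K_w(z)}\cosh^{2\delta}\beta(z,w)$ is the kernel of a bounded operator. This gives the first two claims. The last follows by applying $P^+_{R-1}$ to the normalized indicator of $D(z,1)$.
\end{proof}

\subsection{Carleson Measures and Composition Operators}

For a positive measure $\mu$, the $p$th power of the norm of the embedding $A^p_\alpha\to L^p(\mu)$ is comparable to $\sup_u\mu(D(u,1))/h(u)^\nu$, see \cite[Lemma 2.2]{MSW}. Applied to push-forward measures, this gives
\begin{equation}\label{Carleson}
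\norm{M_EC_\psi}^p_{A^p_\alpha\to L^p_\alpha}\approx\sup_{u\in\B_n}\frac{v_\alpha\big(E\cap\psi^{-1}(D(u,1))\big)}{h(u)^\nu}.
\end{equation}
Thus neither boundedness of $C_\psi$ nor tightness depends on $p$.

\begin{lm}\label{Count}
Let $C_\psi$ be bounded on $A^p_\alpha$.
\begin{itemize}
\item[(i)] If $C_\psi$ is bounded on $A^p_{\alpha'}$ for some $-1<\alpha'<\alpha$, then $\psi$ is tight.
\item[(ii)] Given $r$ and $R$, the set $\Omega_R(\psi)\cap\psi^{-1}(D(u,r))$ is covered by a number of discs of radius $1$ that is bounded independently of $u$.
\end{itemize}
\end{lm}

\begin{proof}
On $\psi^{-1}(D(u,1))\setminus\Omega_R(\psi)$ we have $dv_\alpha\lesssim(e^{-R}h(u))^{\alpha-\alpha'}dv_{\alpha'}$, so (i) follows from \eqref{Carleson}. For (ii), take a maximal $1$-separated subset $\{z_i\}$ of the set in question. The discs $D(z_i,1/3)$ are disjoint and have measure $\gtrsim h(u)^\nu$. They lie in $\psi^{-1}(D(u,r+1))$, whose measure is $\lesssim h(u)^\nu$. This bounds their number.
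\end{proof}

Let $g$ be an automorphism and $k=k^{(2)}_{g(0)}$. Then $C_g^*C_g=T_{\overline k}T_k$ has the inverse $T_{1/k}T_{1/\overline k}\in\TT_{p,\alpha}$. Hence $C_g^{-1}$ and its adjoint lie in $\TT_{p,\alpha}(\{g\})$. A set of automorphisms therefore gives the same algebra as the group it generates.

\subsection{Partitions of Unity on $\B_n$}

A \emph{bounded partition} is a countable family $\xi=(\xi_j)$ of non-negative Borel functions with sum $1$ such that, for some $N$, each set $\{\xi_j>0\}$ is covered by $N$ discs of radius $1$. These discs may be far apart. We write
$$
\Delta_\xi(z,w):=\sum_j\abs{\xi_j(z)-\xi_j(w)}.
$$

\begin{lm}\label{Base}
For each $\delta>0$ there is a bounded partition $\eta$ whose supports have uniformly bounded diameters and which satisfies $\Delta_\eta\le\delta\beta$.
\end{lm}

\begin{proof}
By \cite[Lemma 3.1]{Sua}, there is $N_0=N_0(n)$ with the following property. For each $s>0$, the ball is a disjoint union of Borel sets $B_j$ of uniformly bounded diameter, and each point is within distance $s$ of at most $N_0$ of them. Put $e_j:=\max\{0,1-\beta(\cdot,B_j)/s\}$ and $\eta_j:=e_j/\sum_ie_i$. Since $\sum_i e_i\ge1$, we have $\Delta_\eta\le4N_0\beta/s$.
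\end{proof}

Let $F\subset\Psi$ be finite and $R>0$. Two points $z,w$ are \emph{$(F,R)$-linked} if $\beta(z,w)\le R$, or if, after possibly interchanging them,
$$
w=\psi(z)\quad\text{with }\psi\in F\text{ and }z\in\Omega_R(\psi).
$$
Linked points satisfy $h(z)\approx h(w)$, with constants depending on $F$ and $R$.

We call $\Psi$ \emph{amenable} if for all $F$, $R$ and $\epsilon>0$ there are a bounded partition $\xi$ and $r<1$ such that
$$
\Delta_\xi(z,w)\le\epsilon\quad\text{whenever $z,w$ are $(F,R)$-linked and $\abs z,\abs w>r$.}
$$
This is a property of the action near the boundary. For a group it is much weaker than amenability of the abstract group.

\section{Approximation by Localized Operators}\label{Approx}

In this section we compute the essential norm for amenable families.

\begin{thm}\label{Local}
Let $\Psi$ be an amenable family of tight maps. Then
$$
\norm P^{-1}\dd_S\le\norm S_e\le\norm P\,\dd_S\qquad\text{for all }S\in\TT_{p,\alpha}(\Psi),
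$$
where $\norm P$ is the norm on $L^p_\alpha$. Moreover, the Berezin criterion holds for $\Psi$.
\end{thm}

We begin with an approximation. Call an integral operator on $L^p_\alpha$ \emph{controlled} if the modulus of its kernel defines a bounded operator and, for some $F$, $R$ and $m$, the kernel vanishes at $(z,w)$ unless $z$ and $w$ are joined by a chain of at most $m$ $(F,R)$-links.

\begin{lm}\label{Controlled}
If the maps in $\Psi$ are tight and $S\in\TT_{p,\alpha}(\Psi)$, then $SP$ is a norm limit of controlled operators.
\end{lm}

\begin{proof}
The controlled operators form an algebra, and $S\mapsto SP$ is multiplicative. So it suffices to treat the generators. For $T_aP=PM_aP$, truncate the kernel of $P$ and use Lemma \ref{Tail}.

For $C_\psi P$, consider the operator $X_R$ with kernel
$$
1_{\Omega_R(\psi)}(z)\,K_w(\psi(z))\,1_{\{\beta(\psi(z),w)\le R\}}.
$$
If $f\ge0$, $t\in\R$ and $u'\in D(u,1)$, then $P_t^+f(u)\lesssim P^+_{t-1}f(u')$. Averaging over $u'$ and using \eqref{Carleson} gives
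$$
\norm{(P_t^+f)\circ\psi}_{L^p_\alpha}\lesssim\norm{P^+_{t-1}f}_{L^p_\alpha}.
$$
With $t<0$, this shows that $X_R$ is controlled. With $t=R$, it shows that $\|M_{\Omega_R(\psi)}C_\psi P-X_R\|\to0$. By tightness, $X_R\to C_\psi P$. Finally, $C_\psi^*P$ is the adjoint of $C_\psi P$ on $L^q_\alpha$, and being linked is a symmetric relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
Let $M_r$ be multiplication by the indicator of $\{\abs z>r\}$. If $L$ is compact, then $\norm{M_rL}\to0$ as $r\to1$. This gives $\dd_S\le\norm P\norm S_e$. Since $I-M_r$ is compact from $A^p_\alpha$ to $L^p_\alpha$, we also have
\begin{equation}\label{Cut}
\norm S_e\le\norm P\norm{M_rSPM_r}\qquad(0<r<1).
\end{equation}

Fix $\epsilon>0$ and a controlled $X$ with $\norm{SP-X}<\epsilon$. Let $F,R,m$ be its parameters, and let $C_X$ be the norm of the operator given by the modulus of its kernel. By amenability, choose a bounded partition $\xi$ such that $\Delta_\xi\le\epsilon/(m(1+C_X))$ on $(F,R)$-links near the boundary. Put $E_j:=\{\xi_j>0\}$. For a bounded operator $Y$ on $L^p_\alpha$, define, in the weak sense,
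$$
\Theta(Y):=\sum_jM_{\xi_j^{1/q}}\,Y\,M_{\xi_j^{1/p}}.
$$
H\"older's inequality gives $\sum_j\|\xi_j^{1/p}f\|_p\|\xi_j^{1/q}g\|_q\le\norm f_p\norm g_q$, and therefore
\begin{equation}\label{Theta}
\norm{\Theta(Y)}\le\sup_j\norm{M_{E_j}YM_{E_j}}\le\norm Y.
\end{equation}

The kernel of $\Theta(X)$ is that of $X$ multiplied by $\sum_j\xi_j(z)^{1/q}\xi_j(w)^{1/p}$. This factor is at most $1$, and it is at least
$$
\sum_j\min\{\xi_j(z),\xi_j(w)\}=1-\tfrac12\Delta_\xi(z,w).
$$
A chain of $m$ links that starts near the boundary stays near the boundary. Hence $\norm{M_r(X-\Theta(X))M_r}\le\epsilon$ for $r$ close to $1$. By \eqref{Theta},
$$
\norm{M_rSPM_r}\le3\epsilon+\norm{\Theta(M_rSPM_r)}\le3\epsilon+\sup_j\norm{M_{E_j}M_rSPM_rM_{E_j}}.
$$
The upper limit of the last term as $r\to1$ is at most $\dd_S$. Together with \eqref{Cut}, this proves the norm estimate.

For the criterion, let $f,g$ be supported in a compact set $E$. Then
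$$
\ip{SPf}{g}=\int_E\int_E(fh^{\nu/p})(z)\,\overline{(gh^{\nu/q})(w)}\,B(S)(z,w)\,d\tau(z)\,d\tau(w),
$$
so $\norm{M_ESPM_E}\le\tau(E)\sup_{E\times E}\abs{B(S)}$. If $B(S)(z,w)\to0$ at the boundary, it follows that $\dd_S=0$, and $S$ is compact. Conversely, a compact $S$ belongs to $\TT_{p,\alpha}$ by \eqref{MSW}, and $\|Sk_z^{(p)}\|\to0$ because $k_z^{(p)}\to0$ weakly.
\end{proof}

For groups, the two-variable test reduces to ordinary Berezin transforms.

\begin{prop}\label{Graphs}
Let $\Gamma$ be a subgroup of $G$ and $S\in\TT_{p,\alpha}(\Gamma)$. Then $B(S)(z,w)\to0$ as $\abs z,\abs w\to1$ if and only if $B(C_gS)(z)\to0$ as $\abs z\to1$ for every $g\in\Gamma$.
\end{prop}

\begin{proof}
Since $C_g^*K_w=K_{g(w)}$, we have $\abs{B(C_gS)(z,w)}\approx\abs{B(S)(z,g(w))}$ for fixed $g$. This proves one direction.

For the other, fix $g$ and consider
$$
H_z(u,v):=\frac{\ip{C_gSK_{\varphi_z(u)}}{K_{\varphi_z(v)}}}{\ip{K_{\varphi_z(u)}}{K_{\varphi_z(v)}}}.
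$$
These functions are holomorphic in $(\overline u,v)$. For $u,v$ in a compact set, $\abs{H_z(u,v)}\approx\abs{B(C_gS)(\varphi_z(u),\varphi_z(v))}$ uniformly in $z$, so they form a normal family. Every limit as $\abs z\to1$ vanishes for $u=v$, and hence vanishes identically. Consequently $B(S)(z,w)\to0$ as $\abs z\to1$, uniformly for $w\in D(g(z),t)$, for each fixed $g$ and $t$.

Now take a controlled $X$ with $\norm{SP-X}<\epsilon$. There are a finite $F'\subset\Gamma$ and $R'$ such that $M_{D(w,r)}XM_{D(z,r)}=0$ whenever $\beta(w,g(z))>R'+2r$ for all $g\in F'$. If $r$ is large, Lemma \ref{Tail} gives $\abs{B(S)(z,w)}\lesssim\epsilon$ for all such pairs. The remaining pairs were treated above.
\end{proof}

\section{Amenable Families of Maps}\label{Families}

Each partition in this section is obtained by averaging the partition $\eta$ of Lemma \ref{Base} along orbits.

\subsection{Groups of Automorphisms}

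\begin{prop}\label{Groups}
If $\Gamma$ satisfies condition (1) of Theorem \ref{Main}, then it is an amenable family.
\end{prop}

\begin{proof}
Fix a finite set $F\subset\Gamma$ containing the identity, and $R,\epsilon>0$. Groups act on measures by left translation, and measures carry the total variation norm. We first construct a continuous family $(m_\zeta)_{\zeta\in\Sp}$ of probability measures, supported in one finite subset of $\Gamma$, such that
\begin{equation}\label{Equiv}
\norm{g\,m_\zeta-m_{g(\zeta)}}\le C\epsilon\qquad(g\in F,\ \zeta\in\Sp),
\end{equation}
where $C$ is an absolute constant. This is a standard argument from the theory of amenable actions.

Let $U\subset G$ be the unitary group, and let $G_1$ be the stabilizer in $G$ of $e_1\in\Sp$. The group $G_1$ is a compact extension of a solvable group, so it is amenable. By Reiter's condition, it carries a probability measure $\theta$ with $\norm{x\theta-\theta}\le\epsilon$ for all $x$ in the compact set $UFU\cap G_1$. Average $\theta$ on the left over $U\cap G_1$, and convolve it on the right with an absolutely continuous probability measure on $G$. The new $\theta$ satisfies the same inequality with $3\epsilon$.

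For $\zeta=ue_1$ with $u\in U$, put $\theta_\zeta:=u\theta$. This is well defined and norm continuous in $\zeta$. If $g\in F$ and $g(\zeta)=u'e_1$, then $(u')^{-1}gu\in UFU\cap G_1$. Therefore $\|g\theta_\zeta-\theta_{g(\zeta)}\|\le3\epsilon$.

Let $H$ be the closure of $\Gamma$, let $H^0$ be its identity component, and put $\Gamma_0:=\Gamma\cap H^0$. Since $H^0$ is open in $H$, the countable set $H/H^0$ equals $\Gamma/\Gamma_0$. A Borel transversal for $H\backslash G$ gives an $H$-equivariant Borel map $G\to H\to\Gamma/\Gamma_0$. Push the measures $\theta_\zeta$ forward by this map. The images form a compact subset of $\ell^1(\Gamma/\Gamma_0)$, so they all have mass at most $\epsilon$ outside one finite set. Moving this mass to the trivial coset gives a continuous family $\overline m_\zeta$, supported in one finite set $X$, that satisfies the analogue of \eqref{Equiv}.

Choose a section $s:\Gamma/\Gamma_0\to\Gamma$. The group $\Gamma_0$ is solvable, and hence amenable as a discrete group. So it carries a finitely supported probability measure $\vartheta$ that is $\epsilon$-invariant under the finitely many elements $s(gx)^{-1}gs(x)$ with $g\in F$, $x\in X$. The measures $m_\zeta:=\sum_x\overline m_\zeta(x)\,s(x)\vartheta$ satisfy \eqref{Equiv}.

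Now write $z':=z/\abs z$, with $0':=e_1$. Take $\eta$ with $\delta=\epsilon/R$, and set
$$
\xi_j(z):=\sum_{x\in\Gamma}m_{z'}(x)\,\eta_j(x^{-1}(z)).
$$
This is a bounded partition. If $\beta(z,w)\le R$, then $\Delta_\xi(z,w)\le\norm{m_{z'}-m_{w'}}+\epsilon$. For $g\in F$ we have $\Delta_\xi(z,g(z))\le\|g\,m_{z'}-m_{g(z)'}\|$. As $\abs z\to1$, both $\abs{z'-w'}$ and $\abs{g(z')-g(z)'}$ tend to zero uniformly. By \eqref{Equiv} and uniform continuity, $\Delta_\xi\lesssim\epsilon$ on links near the boundary.
\end{proof}

\subsection{A Single Self-Map}

The preimage of a disc under a general map can have infinite invariant volume. We therefore stop an orbit when it is about to jump far from the boundary.

\begin{prop}\label{Single}
If $C_\psi$ is bounded on $A^p_\alpha$, then $\{\psi\}$ is amenable.
\end{prop}

\begin{proof}
Let $\psi_i$ be the $i$th iterate of $\psi$, and let $c:=\log(h\circ\psi/h)$. By \eqref{Metric}, $\abs{c(z)-c(w)}\le4\beta(z,w)$. Fix $R$ and an integer $L\ge 2$ with $L^3\ge R$. Let $\chi$ equal $1$ on $(-\infty,L^3]$, vanish on $[2L^3,\infty)$, and be linear in between. Define
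$$
\Pi_i:=\prod_{0\le l<i}\chi(c\circ\psi_l),\qquad t_i:=\Big(1-\frac iL\Big)\Pi_i,\qquad m_i:=t_i-t_{i+1}.
$$
The functions $m_0,\dots,m_{L-1}$ are non-negative and have sum $1$. Take $\eta$ with $\delta=1/L$, and set
$$
\xi_j(z):=\sum_{i=0}^{L-1}m_i(z)\,\eta_j(\psi_i(z)).
$$
If $m_i(z)>0$, then $\Pi_i(z)>0$, and so $z\in\Omega_{2L^4}(\psi_i)$. Lemma \ref{Count}(ii), applied to the iterates, shows that $\xi$ is a bounded partition.

Suppose that $\beta(z,w)\le R$. Then $\beta(\psi_i(z),\psi_i(w))\le R$ for all $i$, and $\abs{t_i(z)-t_i(w)}\le4R/L^2$ for $i\le L$. Hence $\Delta_\xi(z,w)\le9R/L$.

Suppose that $z\in\Omega_R(\psi)$. Then $\Pi_{i+1}(z)=\Pi_i(\psi(z))$. Since
$$
m_i=\Big(1-\frac iL\Big)(\Pi_i-\Pi_{i+1})+\frac{\Pi_{i+1}}L,
$$
we get $m_0(z)=1/L$ and $m_{i+1}(z)\le m_i(\psi(z))$ for $i\le L-2$. So the probability vectors $\xi(z)$ and $\xi(\psi(z))$ dominate a common non-negative vector of mass $1-1/L$. Thus $\Delta_\xi(z,\psi(z))\le2/L$. It remains to take $L$ large.
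\end{proof}

\subsection{Maps Holomorphic Across the Circle}

Near a point of contact with the circle only finitely many Taylor coefficients matter, as in \cite{KM}. These coefficients form a solvable group, over which we can average.

\begin{prop}\label{Analytic}
Let $\Psi$ be as in Theorem \ref{Maps}(b). If its automorphisms do not generate a dense subgroup, then $\Psi$ is amenable.
\end{prop}

\begin{proof}
Fix $F,R,\epsilon$. Write $F=F_1\cup F_2$, where $F_1$ consists of the automorphisms in $F$ and $F_2$ of the other maps. For $\psi\in F_2$, the function $1-\abs\psi^2$ is real analytic on the circle and not identically zero. Let $m\ge2$ bound the orders of the zeros of these functions. By a \emph{contact region} we mean a set
$$
Y(Z,C):=\{z\in\B_1:\operatorname{dist}(z,Z)^m\le Ch(z)\},
$$
where $Z\subset\Sp$ is finite and non-empty, and the distance is Euclidean.

If $\psi\in F_2$ and $0\ne z\in\Omega_R(\psi)$, then $1-\abs{\psi(z/\abs z)}\lesssim h(z)$. So $z$ lies in a fixed contact region, and so does $\psi(z)$, since $\psi$ is Lipschitz and $h(\psi(z))\approx h(z)$. Let $Y_0$ be a contact region containing both ends of all these links. Automorphisms are bi-Lipschitz on the closed disc, and $\beta(z,w)\le R$ implies $\abs{z-w}\lesssim h(z)$. Hence there are contact regions $Y_0\subset Y_1\subset\cdots$ such that each point linked to $Y_i$ lies in $Y_{i+1}$.

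Fix an integer $L>1/\epsilon$, and put $\chi:=L^{-1}\sum_{i=0}^{L-1}1_{Y_i}$. Then $\chi=1$ on $Y_0$, and $\chi=0$ off $Y:=Y_{L-1}=Y(Z,C)$. Along a link, $\chi$ changes by at most $\epsilon$.

We construct a bounded partition $\xi'$ with $\Delta_{\xi'}\le2\epsilon$ on links inside $Y$ near the boundary. A point of $Y$ near the boundary has unique coordinates
$$
z=\zeta e^{i(x+iy)},\qquad\zeta\in Z,\quad\abs x^m\lesssim y\approx h(z).
$$
Let $w=\psi(z)$ be such a link, with coordinates $(\zeta',x',y')$. Since $F$ and $Z$ are finite, we must have $\psi(\zeta)=\zeta'$ once $z$ is close enough to the boundary. Then $x'+iy'=f(x+iy)$, where $f$ is holomorphic near $0$, $f(0)=0$ and $f'(0)>0$. If $\pi$ is the Taylor polynomial of degree $m$ of $x\mapsto\operatorname{Re}f(x)$, then
\begin{equation}\label{Jet}
x'=\pi(x)+O(y),\qquad y'\approx y.
\end{equation}
For a link with $\beta(z,w)\le R$, the same holds with $\pi(x)=x$.

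The finitely many polynomials $\pi$ that occur belong to the group $J$ of real polynomials $a_1x+\dots+a_mx^m$ with $a_1>0$, under composition modulo $x^{m+1}$. This group is solvable. So there is a non-empty finite set $I\subset J$ with $\abs{I\pi\,\triangle\,I}\le\epsilon\abs I$ for each of these $\pi$. Define
$$
\xi_j'(z):=\frac1{\abs I}\sum_{g\in I}\eta_j\big(e^{i(g(x)+iy)}\big)
$$
for $z\in Y$ close enough to the boundary, and $\xi'_j:=\eta_j$ elsewhere. Each $g\in I$ is bi-Lipschitz near $0$, so $\xi'$ is a bounded partition.

By \eqref{Jet}, $g(x')=(g\pi)(x)+O(y)$ for $g\in I$. The points $e^{i(g(x')+iy')}$ and $e^{i((g\pi)(x)+iy)}$ are therefore within a fixed hyperbolic distance $R'$, which does not depend on $\eta$. Choosing $\eta$ with $\delta=\epsilon/R'$ gives $\Delta_{\xi'}(z,w)\le2\epsilon$.

By Proposition \ref{Groups}, there is a bounded partition $\xi''$ with $\Delta_{\xi''}\le\epsilon$ on $(F_1,R)$-links near the boundary. Let $\xi$ consist of all the functions $\chi\xi_j'$ and $(1-\chi)\xi_j''$. For linked $z,w$,
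\begin{align*}
\Delta_\xi(z,w)\le2\epsilon&+\min\{\chi(z),\chi(w)\}\Delta_{\xi'}(z,w)\\
&+\min\{1-\chi(z),1-\chi(w)\}\Delta_{\xi''}(z,w).
\end{align*}
The first minimum vanishes unless both points lie in $Y$. The second vanishes unless both lie outside $Y_0$, in which case they are $(F_1,R)$-linked. Thus $\Delta_\xi\le5\epsilon$ on links near the boundary.
\end{proof}

\section{Characterization of the Admissible Families}\label{Char}

We now construct the counterexamples and then prove the main theorems. For $j\ge1$, put
$$
\Sigma_j:=\{2^{-j-1}<h\le2^{-j}\},\qquad v_j:=v_\alpha(\Sigma_j)\approx2^{-j(1+\alpha)}.
$$
By homogeneity and \eqref{RW}, $\abs{W_j(z)}\le\abs z^{2^j}$. For each $1<s<\infty$,
\begin{equation}\label{Wsize}
\norm{W_j}_{A^s_\alpha}^s\lesssim v_j\lesssim\int_{\Sigma_j}\abs{W_j}^2\,dv_\alpha.
\end{equation}

For $g\in G$, the operator
$$
V_gf:=(h\circ g/h)^{\nu/p}\,f\circ g
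$$
is a surjective isometry of $L^p_\alpha$, and $V_gV_{g'}=V_{g'g}$. Let $\mathcal M(\Gamma)$ be the closed linear span of the operators $M_aV_g$ with $a\in L^\infty$ and $g\in\Gamma$. It is an algebra containing all the $M_a$. Since $h\circ g/h$ is bounded, the restriction of $PM_aV_g$ to $A^p_\alpha$ has the form $T_{a'}C_g$ with $a'\in L^\infty$. Hence
\begin{equation}\label{Compress}
X\in\mathcal M(\Gamma)\quad\Longrightarrow\quad PX|_{A^p_\alpha}\in\TT_{p,\alpha}(\Gamma).
\end{equation}

\subsection{Free Subgroups Near the Identity}

\begin{thm}\label{Free}
Suppose that $\Gamma$ violates condition (1) of Theorem \ref{Main}, and let $\alpha>-1$.
\begin{itemize}
\item[(i)] There are $g_1,g_2\in\Gamma$ and a positive non-compact $S\in\TT_{2,\alpha}(\{g_1,g_2\})$ with $\|Sk_z^{(2)}\|\to0$ as $\abs z\to1$.
\item[(ii)] For each $1<p<\infty$ there are $S_\ell\in\TT_{p,\alpha}(\Gamma)$ with $\norm{S_\ell}_e\gtrsim1$ and $\dd_{S_\ell}\to0$.
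\end{itemize}
\end{thm}

\begin{proof}
The proof has four steps.

\emph{Step 1: the generators.} We use the theorem of Breuillard and Gelander \cite[Theorem 1.1]{BG}: a subgroup of $GL_d(\R)$ contains either a relatively open solvable subgroup or a relatively dense free subgroup. The adjoint representation embeds $G$ in some $GL_d(\R)$. Let $H^0$ be the identity component of the closure of $\Gamma$, and apply the theorem to its dense subgroup $\Gamma\cap H^0$. A relatively open subgroup of $\Gamma\cap H^0$ is dense in the connected group $H^0$, so it cannot be solvable. Therefore $\Gamma$ contains a free group that is dense in $H^0$.

Since $H^0$ is not abelian, this free group has non-commuting elements in each neighborhood of the identity. Two non-commuting elements of a free group are free generators of the subgroup they generate. So for every $\delta>0$ there are $g_1,g_2\in\Gamma$ that freely generate a group $\Lambda$ and satisfy $\beta(0,g_i(0))\le\delta$.

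Let $\mu$ be the uniform probability measure on $\{g_1^{\pm1},g_2^{\pm1}\}$, and put
$$
A_p:=\sum_g\mu(g)V_g\quad\text{on }L^p_\alpha.
$$
This is a contraction, and $A_2$ is self-adjoint. By Kesten's theorem \cite{K}, convolution by $\mu$ has norm $\rho_2=\sqrt3/2$ on $\ell^2(\Lambda)$. By interpolation, it has norm $\rho_p<1$ on $\ell^p(\Lambda)$.

Enumerate the non-trivial elements of $\Lambda$. The fixed points of each form a closed null subset of $\Sp$. Choose compact sets $Z_i\subset\Sp$ with $\sigma(Z_i)\to1$, such that $Z_i$ contains no fixed point of the first $i$ elements. By \eqref{Metric}, we can choose increasing indices $j_i$, with $j_{i+1}-j_i\to\infty$, such that these $i$ elements move each point of
$$
Y_i:=\{z\in\Sigma_{j_i}:z/\abs z\in Z_i\}
$$
by hyperbolic distance at least $i$. With $Y:=\bigcup_iY_i$, we have
\begin{equation}\label{Generic}
\beta(z,g(z))\to\infty\quad\text{as }\abs z\to1\text{ in }Y,\qquad\text{for each }g\in\Lambda\setminus\{\mathrm{id}\}.
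\end{equation}
Set
$$
b:=\sum_i1_{Y_i}\overline{W_{j_i}},\qquad S[X]:=PM_{\overline b}XM_b|_{A^p_\alpha}.
$$
By \eqref{Compress}, $S[X]\in\TT_{p,\alpha}(\Lambda)$ whenever $X\in\mathcal M(\Lambda)$.

\emph{Step 2: $A_p^\ell$ is small on a bounded number of discs.} Fix $\ell,N,r$. We claim that if $y_1,\dots,y_N\in Y$ are close enough to the boundary and $E$ is the union of the discs $D_i:=D(y_i,r)$, then
\begin{equation}\label{Small}
\norm{A_p^\ell M_E}\le\rho_p^\ell.
\end{equation}
Let $\abs g$ denote word length in $\Lambda$. Draw an edge from $i$ to $i'$ with label $g$ whenever $\abs g\le2\ell$ and $g(D_i)$ meets $D_{i'}$. The product of the labels along a closed path of at most $2N$ edges has length at most $4N\ell$, and it moves some $y_i$ by at most $4Nr$. By \eqref{Generic}, it is the identity. Using a spanning tree in each component, we obtain $x_i\in\Lambda$ such that $x_{i'}=gx_i$ along every edge. The sets
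$$
E_x:=\bigcup\{g(D_i):\abs g\le\ell,\ gx_i=x\},\qquad x\in\Lambda,
$$
are therefore pairwise disjoint.

Let $f$ be supported in $E$, and let $f_x$ be its restriction to $\bigcup_{x_i=x}D_i$. For $\abs g\le\ell$, the function $V_gf_x$ is supported in $E_{g^{-1}x}$. Hence $A_p^\ell f$ is supported in $\bigcup_xE_x$, and
$$
\norm{1_{E_x}A_p^\ell f}_p\le\sum_g\mu^{*\ell}(g)\norm{f_{gx}}_p.
$$
Taking the $\ell^p$ norm in $x$ proves \eqref{Small}.

We record a consequence. Let $X$ be a contraction, and suppose that $\norm{XM_E}\le\kappa$ for all sets $E$ as above with centers close enough to the boundary, whatever $N$ and $r$ are. Then for unions $E'$ of $N$ discs $D(z_i,1)$ with arbitrary centers,
\begin{equation}\label{Small2}
\varlimsup_{\abs{z_1},\dots,\abs{z_N}\to1}\norm{S[X]PM_{E'}}\le\norm P^2\kappa.
\end{equation}
Indeed, up to an error $\|P_R^+\|$, the operator $PM_{E'}$ maps into functions supported in $\bigcup_i D(z_i,R+1)$. The part of this union where $b\ne0$ is covered by $N$ discs of radius $2R+2$ centered in $Y$. Now let $R\to\infty$.

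\emph{Step 3: $A_2$ is almost the identity on whole shells.} Let
$$
u_j:=\tau(\Sigma_j)^{-1/2}h^{-\nu/2}1_{\Sigma_j},\qquad f_j:=1_{\Sigma_j}\abs{W_j}^2.
$$
Then $\norm{u_j}_2=1$ and $\norm{f_j}_2\le\sqrt{v_j}$. By \eqref{Wsize}, $\ip{f_j}{u_j}\ge c_0\sqrt{v_j}$ with $c_0=c_0(n,\alpha)>0$. By \eqref{Metric}, each generator $g$ changes $\log h$ by at most $2\delta$. For small $\delta$ this gives
$$
\norm{V_gu_j-u_j}_2^2=\frac{\tau(g^{-1}(\Sigma_j)\,\triangle\,\Sigma_j)}{\tau(\Sigma_j)}\lesssim\delta.
$$

Let $\omega:[-1,1]\to[0,1]$ be Lipschitz with $\omega(1)=1$. The spectral theorem gives $\norm{\omega(A_2)u_j-u_j}_2\lesssim\operatorname{Lip}(\omega)\sqrt\delta$. Given $\omega$, choose $\delta$ so that this is at most $c_0/2$. Then
\begin{equation}\label{Large}
\ip{\omega(A_2)f_j}{f_j}\ge\norm{\omega(A_2)f_j}_2^2\ge\abs{\ip{f_j}{\omega(A_2)u_j}}^2\ge c_0^2v_j/4.
\end{equation}

Recall that $\sigma(Z_i)\to1$, $j_{i+1}-j_i\to\infty$ and $\abs{W_j(z)}\le\abs z^{2^j}$. It follows that, along $j=j_i$, we have $\norm{bW_j-f_j}_{s}=o(v_j^{1/s})$ for $s=p,q$. The normalized $W_j$ tend weakly to zero in $A^p_\alpha$, and $\ip{S[X]W_j}{W_j}=\ip{X(bW_j)}{bW_j}$. So \eqref{Wsize} gives
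\begin{equation}\label{Lower}
\norm{S[X]}_e\gtrsim\varlimsup_{i\to\infty}v_{j_i}^{-1}\abs{\ip{Xf_{j_i}}{f_{j_i}}},
\end{equation}
with a constant depending only on $n,p,\alpha$.

\emph{Step 4: conclusion.} For (i), take $p=2$, $\omega(x):=\max\{0,10x-9\}$ and $S:=S[\omega(A_2)]$. This operator is positive, and it is non-compact by \eqref{Large} and \eqref{Lower}. Since $\omega(x)\le(10\abs x/9)^\ell$ for every $\ell$, we may take $\kappa=(10\rho_2/9)^\ell$ in \eqref{Small2}. As $10\rho_2/9<1$, it follows that $\|SPM_{D(z,1)}\|\to0$. Finally, the mean value property and M\"obius invariance give
$$
P\big(1_{D(z,1)}k^{(2)}_z\big)=v_\alpha(D(0,1))\,k_z^{(2)},
$$
so $\|Sk_z^{(2)}\|\to0$.

For (ii), let $\ell$ be even, take $\omega(x):=x^\ell$, and choose $\delta$ and the generators accordingly. Put $S_\ell:=S[A_p^\ell]$. By \eqref{Small} and \eqref{Small2}, $\dd_{S_\ell}\le\norm P^2\rho_p^\ell$. The function $f_j$ is non-negative, and $h(g(z))/h(z)\in[1/2,2]$ when $z$ and $g(z)$ both lie in $\Sigma_j$. Hence $\ip{A_p^\ell f_j}{f_j}\approx\ip{A_2^\ell f_j}{f_j}$, uniformly in $\ell$ and in the generators. Now \eqref{Large} and \eqref{Lower} give $\norm{S_\ell}_e\gtrsim1$.
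\end{proof}

\subsection{The Lacunary Projection}

The functional calculus used above is not available on $L^p_\alpha$. For the groups in Theorem \ref{Lacunary}, a spectral gap replaces it.

\begin{proof}[Proof of Theorem \ref{Lacunary}]
We use the following theorem of Boutonnet, Ioana and Salehi Golsefidy \cite[Theorem A]{BISG}. Let $\Gamma_1$ be a dense subgroup of a connected simple Lie group whose adjoint representation has algebraic entries in some basis. Let $\mathcal B$ be a compact subset of the Lie group with non-empty interior. Then there are a finite $F\subset\Gamma_1$ and a constant $C$ such that
\begin{equation}\label{Gap}
\int_{\mathcal B}\abs{\phi(x)}^2dx\le C\sum_{g\in F}\int_{\mathcal B}\abs{\phi(gx)-\phi(x)}^2dx
\end{equation}
for all square integrable $\phi$ with $\int_{\mathcal B}\phi\,dx=0$. Here $dx$ is Haar measure. We apply this in $G$ with $\mathcal B:=\{x:\beta(0,x(0))\le3\}$, normalized to have measure one.

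Pick $z_j\in\Sigma_j$. Let $\mu_j$ be the image of $1_{\mathcal B}\,dx$ under $x\mapsto x(z_j)$, and put
$$
\lambda_j:=\frac1{2\abs F}\sum_{g\in F}(\mu_j+g_*\mu_j).
$$
These probability measures are supported where $h\approx2^{-j}$. In the coordinates $x=\varphi_z\circ u\circ\varphi_{z_j}$, with $u$ unitary, Haar measure is a constant multiple of $d\tau(z)\,du$. Hence
$$
\frac{d\mu_j}{d\tau}(z)=c\,\sigma\{\zeta\in\Sp:\beta(\abs{z_j}\zeta,z)\le3\}.
$$
For $z\in\Sigma_j$, \eqref{Metric} shows that this set contains the cap $\abs{1-\ip\zeta{z/\abs z}}\le2^{-j}$, whose measure is $\approx2^{-jn}$. So the density $d_j:=d\lambda_j/dv_\alpha$ satisfies
\begin{equation}\label{Density}
d_j\gtrsim v_j^{-1}\quad\text{on }\Sigma_j.
\end{equation}

The operator
$$
N_jf:=\frac1{2\abs F}\sum_{g\in F}\Big(\frac{d\mu_j}{d\lambda_j}\,f\circ g+\frac{d(g_*\mu_j)}{d\lambda_j}\,f\circ g^{-1}\Big)
$$
is a symmetric Markov operator for $\lambda_j$, and
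$$
\ip{(I-N_j)f}{f}_{L^2(\lambda_j)}=\frac1{2\abs F}\sum_{g\in F}\int\abs{f\circ g-f}^2d\mu_j.
$$
Let $a_0:=\int f\,d\mu_j$. Apply \eqref{Gap} to $\phi(x)=f(x(z_j))-a_0$, cut off outside $\mathcal B\cup F\mathcal B$. This shows that the last display dominates a fixed multiple of $\int\abs{f-a_0}^2d\mu_j$. By the triangle inequality, it also dominates a fixed multiple of $\int\abs{f-a_0}^2d\lambda_j$.

Thus the $N_j$ have a uniform spectral gap. The powers of $(I+N_j)/2$ therefore converge to the averaging operator $f\mapsto\int f\,d\lambda_j$ in the operator norm of $L^2(\lambda_j)$, uniformly in $j$. They are contractions on $L^1$ and $L^\infty$, so by interpolation the same holds in $L^p(\lambda_j)$.

Transfer these operators to $L^p_\alpha$ by the isometry $f\mapsto d_j^{1/p}f$, extending them by zero off $\{d_j>0\}$. Each of the $2\abs F$ terms of $N_j$ becomes a contraction of the form $M_aV_{g^{\pm1}}$, so that $\abs a\le1$. Split the indices $j$ into finitely many residue classes $\mathcal J$, such that the supports of the $\lambda_j$ with $j\in\mathcal J$ are disjoint. The direct sum of the operators $(I+N_j)/2$ over $\m, athcal J$ then lies in $\mathcal M(\Gamma)$. So does the norm limit of its powers,
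$$
Xf:=\sum_{j\in\mathcal J}\ip f{d_j^{1/q}}d_j^{1/p}.
$$

Since $\Sigma_j$ is radial, $P(1_{\Sigma_j}W_j)=s_jW_j$ for a scalar $s_j$, and $s_j\approx1$ by \eqref{Wsize}. By \eqref{Wsize} and \eqref{Density}, the functions
$$
a:=\sum_{j\in\mathcal J}\frac{1_{\Sigma_j}W_j}{(v_jd_j)^{1/p}},\qquad
b:=\sum_{j\in\mathcal J}\frac{v_j}{s_j^2\ip{W_j}{W_j}}\cdot\frac{1_{\Sigma_j}\overline{W_j}}{(v_jd_j)^{1/q}}
$$
are bounded. The restriction of $PM_aXM_b$ to $A^p_\alpha$ is exactly the part of $Q$ with indices in $\mathcal J$. Summing over the classes and using \eqref{Compress}, we get $Q\in\TT_{p,\alpha}(\Gamma)$. Finally,
$$
\|Qk_z^{(p)}\|_{A^p_\alpha}\lesssim h(z)^{\nu/q}\sum_j\abs z^{2^j}2^{j(1+\alpha)/q}\lesssim h(z)^{n/q}.
$$
\end{proof}

\subsection{Proofs of the Main Theorems}

It remains to see that tightness is necessary.

\begin{lm}\label{NotTight}
If $\psi$ is not tight, there is a set $E$ such that $S:=T_{1_E}C_\psi$ is not compact on $A^p_\alpha$, although $\|S^*k_w^{(q)}\|_{A^q_\alpha}\to0$ as $\abs w\to1$.
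\end{lm}

\begin{proof}
By \eqref{Carleson}, there are points $u_j$ and compact sets $E_j\subset\psi^{-1}(D(u_j,1))\setminus\Omega_j(\psi)$ with $v_\alpha(E_j)\gtrsim h(u_j)^\nu$. Since $h<e^{-j}$ on $E_j$, we have $\abs{u_j}\to1$. Put $E:=\bigcup_jE_j$. Then
$$
B(C_\psi^*S)(u_j)=h(u_j)^\nu\int_E\abs{K_{u_j}\circ\psi}^2dv_\alpha\gtrsim1,
$$
so $S$ is not compact.

On the other hand, $S^*k_w^{(q)}=C_\psi^*P(1_Ek_w^{(q)})$. By Lemma \ref{Tail}, the contribution of $\B_n\setminus D(w,R)$ is uniformly small for large $R$. The rest equals
$$
\int_{E\cap D(w,R)}k_w^{(q)}(u)\,K_{\psi(u)}\,dv_\alpha(u),
$$
and its norm is at most $C_R\sup_{E\cap D(w,R)}(h/h\circ\psi)^{\nu/p}$. This tends to zero as $\abs w\to1$, because each $E_j$ is compact and $h/h\circ\psi<e^{-j}$ on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If (1) holds, then Proposition \ref{Groups}, Theorem \ref{Local} and Proposition \ref{Graphs} give (2), as well as \eqref{Formula} for all $p$ and $\alpha$. Clearly (2) implies (3). If (1) fails, Theorem \ref{Free} shows that (3) fails and that \eqref{Formula} fails for every $p$ and $\alpha$.
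\end{proof}

\begin{proof}[Proof of Theorem \ref{Maps}]
Part (a) follows from Proposition \ref{Single}, Theorem \ref{Local} and Lemma \ref{NotTight}. On the disc, Littlewood's subordination principle makes $C_\psi$ bounded for every weight, so $\psi$ is tight by Lemma \ref{Count}(i).

The positive half of (b) follows from Proposition \ref{Analytic} and Theorem \ref{Local}. The negative half follows from Theorem \ref{Free}, because $\TT_{p,\alpha}(\Psi)$ contains the algebra of the group generated by the automorphisms in $\Psi$.
\end{proof}

\subsection{Arbitrary Families in the Hilbert Space Case}

For $p=2$ we have $\norm P=1$, so Theorem \ref{Local} gives the identity $\norm S_e=\dd_S$. A theorem of Roe and Willett shows that its hypotheses are also necessary.

\begin{thm}\label{General}
The Berezin criterion holds for $\Psi$ on $A^2_\alpha$ if and only if $\Psi$ is an amenable family of tight maps. In that case it holds on $A^p_\alpha$ for all $1<p<\infty$.
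\end{thm}

\begin{proof}
By Theorem \ref{Local} and Lemma \ref{NotTight}, we only need to disprove the criterion when amenability fails, say for $F$ and $R\ge2$. By \cite[Lemma 2.4]{MSW}, the ball is a disjoint union of Borel sets $D_i$ with $D(w_i,1/4)\subset D_i\subset D(w_i,1)$. Join $i$ and $i'$ if a point of $D_i$ is $(F,R)$-linked to a point of $D_{i'}$. The resulting graph is connected, and it has bounded degree by Lemma \ref{Count}(ii).

Such a graph has property A if for every $\epsilon>0$ there are probability vectors $m_i$, supported within a fixed graph distance of $i$, with $\norm{m_i-m_{i'}}_1\le\epsilon$ for adjacent vertices. Our graph does not have it. Otherwise, setting $\xi_j:=m_i(j)$ on $D_i$ would give the bounded partitions whose existence we have denied. The main theorem of \cite{RoW} then provides a non-compact operator $X$ on $\ell^2$ with two properties. Its entries $X_{ii'}$ tend to zero as $i,i'\to\infty$. It is a norm limit of bounded matrices, each supported within a bounded graph distance of the diagonal.

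We transfer $X$ to $A^2_\alpha$. Write $k_z:=k_z^{(2)}$. Call a sequence $u=(u_i)$ \emph{sparse} if each unit disc contains a bounded number of its terms. In that case the map $\VV_u:\ell^2\to A^2_\alpha$, $e_i\mapsto k_{u_i}$, is bounded. For a bounded diagonal matrix $c$, the operator $\VV_uc\VV_u^*$ is the Toeplitz operator of a measure whose variation is Carleson. By \cite[Theorem 4.7]{MSW}, it lies in $\TT_{2,\alpha}$. For sparse $u$ and $v$, Lemma \ref{Tail} gives
\begin{equation}\label{Gram}
\norm{\Big(\abs{\ip{k_{v_j}}{k_{u_i}}}1_{\{\beta(u_i,v_j)>t\}}\Big)_{i,j}}_{\ell^2\to\ell^2}\to0\qquad(t\to\infty).
\end{equation}
A sparse sequence splits into finitely many $t$-separated subsequences. For large $t$, \eqref{Gram} shows that $\VV$ is bounded below on each of them.

We claim that $\VV_uc\VV_v^*\in\TT_{2,\alpha}(\Psi)$ if $u$ is sparse and each $u_i$ is joined to $v_i$ by at most $m$ links. By Lemma \ref{Count}(ii), $v$ and the sequences of intermediate points are sparse. After splitting the index set, we may assume that the links at each step have the same type, and that $\VV_x$ is bounded below for each intermediate sequence $x$. Then $\VV_x\VV_x^*$ has closed range. Its generalized inverse $T$ lies in the $C^*$-algebra $\TT_{2,\alpha}$ and satisfies $\VV_x^*T\VV_x=I$. So
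$$
\VV_uc\VV_v^*=(\VV_uc\VV_x^*)\,T\,(\VV_x\VV_v^*),
$$
and the claim reduces to $m=1$.

If $u_i=\psi(v_i)$, use $C_\psi^*k_{v_i}=(h(v_i)/h(u_i))^{\nu/2}k_{u_i}$, where the scalar is $\approx1$. The reverse link follows by taking adjoints. If $\beta(u_i,v_i)\le R$, the claim is of the type proved by Xia \cite{X}, and it can be seen as follows. The numbers $c_i':=c_i/\ip{k_{v_i}}{k_{u_i}}$ are bounded. Split the indices into finitely many classes $I$ on which $u$ is $t$-separated. By \eqref{Gram},
$$
\sum_I(\VV_uc'1_I\VV_u^*)(\VV_v1_I\VV_v^*)\longrightarrow\VV_uc\VV_v^*
$$
in norm as $t\to\infty$. This proves the claim.

On a graph of bounded degree, a bounded matrix supported near the diagonal is a finite sum of weighted partial bijections of bounded displacement. Hence, with $w=(w_i)$, the claim gives
$$
S:=\VV_w1_IX1_{I'}\VV_w^*\in\TT_{2,\alpha}(\Psi)
$$
for all sets of indices $I,I'$. Split the indices into finitely many classes on which $\VV_w$ is bounded below. For some pair of classes $I,I'$, the operator $S$ is not compact.

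By Lemma \ref{Tail}, up to a uniformly small error the vector $\VV_w^*k_z$ is supported on the boundedly many $i$ with $w_i\in D(z,t)$, if $t$ is large. Since the entries of $X$ tend to zero, $B(S)(z,z')\to0$ as $\abs z,\abs{z'}\to1$. So the criterion fails.
\end{proof}

\end{document}
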